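# A short proof of the Alaee–Lesourd–Yau mass comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaee, Lesourd and Yau proved that the Liu–Yau and Wang–Yau masses of an "admissible" domain bound the Hawking mass of every connected minimizing hull in its Jang graph. We prove their theorem, exactly as stated, by integration by parts alone. The proof shows that no domain is admissible, whether or not the Jang graph blows up. We therefore also prove the comparison under a hypothesis that can be satisfied, in which the norms are taken outside the hull. This second proof is also short, is independent of the first, and gives an explicit error term.

## 1. Statements

### Setting

Let $(\Omega,g,k)$ be a smooth, compact, simply connected three-dimensional initial data set with $\mu\ge|J|$. Assume that $\Sigma=\partial\Omega$ is connected and untrapped, that is, $H>|\operatorname{tr}_\Sigma k|$. For a function $f$ put
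$$
W=\sqrt{1+|\nabla f|_g^2},\qquad \bar g=g+df^2,\qquad h=\frac{\nabla^2f}{W},\qquad X=(h-k)\Big(\frac{\nabla f}{W},\,\cdot\Big).
$$

A *Jang graph* $\bar\Omega=(U,\bar g)$ is given by a smooth solution of $\operatorname{tr}_{\bar g}(h-k)=0$ on an open set $U\subset\Omega$ containing $\Sigma$, with $f|_\Sigma=\tau$. Either $U=\Omega$, or $|f|\to\infty$ at the frontier of $U$ and the graph has finitely many asymptotically cylindrical ends.

Let $\bar\nu$ and $\bar H$ be the outward unit normal and the mean curvature of $\Sigma$ in $\bar\Omega$. Divergences and integrals on $\bar\Omega$ refer to $\bar g$ unless marked otherwise. Set
$$
\Phi=\int_\Sigma X(\bar\nu).
$$

A set $E$ is a *minimizing hull* if enlarging it in the interior of $\bar\Omega$ cannot decrease its perimeter. The Hawking mass of its boundary is
$$
m_H(\partial E)=\sqrt{\frac{|\partial E|}{16\pi}}\Big(1-\frac1{16\pi}\int_{\partial E}H^2\Big).
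$$

We write $m_{LY}$ for the Liu–Yau mass [LY] and $E_{WY}(\Sigma,\tau)$ for the Wang–Yau energy [WY]. The Wang–Yau mass $m_{WY}$ is the infimum of this energy over admissible time functions $\tau$.

In [ALY, Definitions 1.1 and 2.3], $\Omega$ is called *admissible* if $X(\bar\nu)>0$ on $\Sigma$ and there are constants $d_i>0$ with
$$
\|(\operatorname{div}X)_+\|_{L^1(\bar\Omega)}<d_1,\quad
\|(\operatorname{div}X)_+\|_{L^{3/2}(\bar\Omega)}<d_2,\quad
\|(\operatorname{div}X)_+\|_{L^{6/5}(\bar\Omega)}<d_3, \tag{1}
$$
such that, for small $\delta>0$, one has $C_1\delta^{1/3}|\Sigma|^{2/3}+d_2\le 2/(3C_\delta)$ and
$$
\tfrac18\big(C_1\delta^{1/2}|\Sigma|^{5/6}+2d_3\big)\big(3C_\delta^2C_1^2\delta|\Sigma|^{5/3}+3C_\delta^2d_3^2\big)^{1/2}+C_1\delta^{2/3}|\Sigma|+2d_1\le2\Phi. \tag{2}
$$
Here $C_1\ge0$ depends on the data and $C_\delta$ is a Sobolev constant. All references to [ALY] are to the arXiv text, which I have not compared with the journal version.

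**Theorem 1** ([ALY, Theorem 1.2]). *Let $\Omega$ be admissible, and let $E$ be a connected minimizing hull with $C^{1,1}$ boundary in a Jang graph of $\Omega$.*

1. *If $\Sigma$ has positive Gauss curvature, then $m_{LY}(\Sigma)\ge m_H(\partial E)$.*
2. *If there is an admissible time function, then $m_{WY}(\Sigma)\ge m_H(\partial E)$.*

### Previous work

Shi and Tam [ST2, Theorem 3.1] proved the time-symmetric comparison. They combined their scalar-flat extension [ST1], Miao's smoothing of corners [M], and the inverse mean curvature flow of Huisken and Ilmanen [HI]. Alaee, Khuri and Yau [AKY] proved quasi-local Penrose inequalities for general $k$, with a non-sharp constant.

The only proof of Theorem 1 that I know is the one in [ALY]. It follows Shi and Tam, and adds a simultaneous smoothing of $(\bar g,h-k,X)$ based on [AKY], a conformal deformation with estimates in powers of $\delta$, and an analysis of the conformal factor on cylindrical ends.

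Recent work treats positivity and rigidity of these masses [C], and announces the spacetime Penrose inequality for the ADM mass [O]. Those statements do not concern Hawking masses in Jang graphs.

### What is new

Section 2 proves Theorem 1 from an elementary flux inequality, with no cited theorem. The argument shows that (1) and (2) are incompatible, so **Theorem 1 holds vacuously**.

The underlying comparison does have content. The conformal deformation in [ALY] takes place outside the hull, and taking the norms there removes the contradiction. We prove that version as well.

Consider either of the following cases.

* **(LY)** $\tau=0$, the Gauss curvature of $\Sigma$ is positive, and $\mathfrak m=m_{LY}(\Sigma)$.
* **(WY)** $\tau$ is admissible for the given Jang solution, and $\mathfrak m=E_{WY}(\Sigma,\tau)$.

Assume $\bar H>0$. This is automatic if $X(\bar\nu)\ge0$, by (B) in Section 3. Let $M_+$ be the Shi–Tam extension of $(\Sigma,\bar g|_\Sigma,\bar H)$, recalled in (C).

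Let $E\subset\bar\Omega$ be an open connected minimizing hull with compact $C^{1,1}$ boundary, whose closure is disjoint from $\Sigma$. Put
$$
N=(\bar\Omega\setminus E)\cup_\Sigma M_+,\qquad
q=\begin{cases}(\operatorname{div}X)_+&\text{on }\bar\Omega\setminus E,\\ 0&\text{elsewhere on }N.\end{cases}
$$
The *Sobolev constant* of $N$ is the least $S$ such that $\|w\|_6^2\le S\|\nabla w\|_2^2$ for all compactly supported Lipschitz functions $w$ on $N$. These functions need not vanish on $\partial N$. Define
$$
\Lambda(S,q)=\|q\|_1+\frac{S\,\|q\|_{6/5}^2}{4-S\|q\|_{3/2}} .
$$

**Theorem 2.** *Suppose $S<\infty$ and $S\|q\|_{3/2}<4$. If $m_H(\partial E)>0$, then*
$$
\mathfrak m\ \ge\ m_H(\partial E)+\frac{\Phi-\Lambda(S,q)}{8\pi}. \tag{3}
$$
*If $\Lambda(S,q)\le\Phi$, then $\mathfrak m\ge m_H(\partial E)$, whatever the sign of $m_H(\partial E)$.*

A finite Sobolev constant is also required in [ALY, (3.18)–(3.19)]. For $k=0$ and $f=0$ we have $\Lambda=\Phi=0$, and Theorem 2 is the Shi–Tam comparison. Section 5 gives examples that satisfy the hypothesis and have negative scalar curvature outside $E$.

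## 2. Proof of Theorem 1

**Proposition 3.** *Every Jang graph satisfies $\displaystyle\Phi\le\int_{\bar\Omega}(\operatorname{div}X)_+$.*

*Proof.* If $U=\Omega$, this follows from the divergence theorem.

Otherwise $r=|f|$ is proper on $U$. Fix a regular value $a>\max|\tau|$ of $r$. For a regular value $t>a$ let $Z=\{a\le r\le t\}$. The ends are asymptotically cylindrical, so $\operatorname{Vol}_{\bar g}(Z)=O(t)$.

Let $\psi$ equal $1$ on $\{r\le a\}$, equal $(t-r)/(t-a)$ on $Z$, and vanish elsewhere. Integration by parts gives
$$
\int_{\bar\Omega}(\operatorname{div}X)_+\ \ge\ \int_{\bar\Omega}\psi\operatorname{div}X\ =\ \Phi+\frac1{t-a}\int_ZX(\bar\nabla r). \tag{4}
$$
The definitions and Jang's equation give
$$
X=d\log W-k\Big(\frac{\nabla f}W,\cdot\Big),\qquad
\bar\nabla f=\frac{\nabla f}{W^2},\qquad
\bar\Delta f=\frac{\operatorname{tr}_{\bar g}h}{W}=\frac{\operatorname{tr}_{\bar g}k}{W},\qquad
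dV_{\bar g}=W\,dV_g .
$$
Since $k$ is bounded, there is a constant $C$ independent of $t$ such that, on $Z$,
$$
X(\bar\nabla r)\ge\langle\bar\nabla\log W,\bar\nabla r\rangle_{\bar g}-\frac CW,\qquad |\bar\Delta r|\le \frac CW .
$$
Integrate the first inequality over $Z$ and apply Green's formula. The boundary term on $\{r=t\}$ is nonnegative because $\log W\ge0$. Hence
$$
\int_ZX(\bar\nabla r)\ \ge\ -\int_{\{r=a\}}|\bar\nabla r|\log W\ -\ C\int_Z(1+\log W)\,dV_g .
$$
The first term on the right does not depend on $t$. Since $1+\log W\le2\sqrt W$, Cauchy–Schwarz bounds the last integral by
$$
2\operatorname{Vol}_g(\Omega)^{1/2}\operatorname{Vol}_{\bar g}(Z)^{1/2}=O(\sqrt t).
$$
Let $t\to\infty$ in (4). ∎

*Proof of Theorem 1.* All terms on the left of (2) are nonnegative, so (2) gives $d_1\le\Phi$. Proposition 3 and (1) give $\Phi<d_1$. Thus no domain is admissible, and both assertions hold. ∎

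## 3. Standard results used for Theorem 2

Here *asymptotically flat* means that there is one end, on which $g_{ij}-\delta_{ij}=O_2(|x|^{-1})$, and that the scalar curvature is integrable.

**(A) The Schoen–Yau identity** [SY2]. The scalar curvature of a Jang graph satisfies
$$
\bar R=16\pi\big(\mu-J(\nabla f/W)\big)+|h-k|_{\bar g}^2+2|X|_{\bar g}^2-2\operatorname{div}X\ \ge\ -2(\operatorname{div}X)_+ .
$$

**(B) Boundary inequalities and positivity.** In both cases (LY) and (WY), the metric $\bar g|_\Sigma$ has positive Gauss curvature. Let $H_0$ be the mean curvature of its isometric embedding in $\mathbb R^3$. Then $\bar H-X(\bar\nu)>0$ and
$$
8\pi\mathfrak m\ \ge\ \int_\Sigma(H_0-\bar H)+\Phi .
$$
For (LY), both facts follow from $\bar H-X(\bar\nu)\ge\sqrt{H^2-(\operatorname{tr}_\Sigma k)^2}$ [LY, §4.4]. For (WY), they follow from the admissibility of $\tau$ and [WY, Theorem 4.1 and Proposition 2.1]. These are computations along $\Sigma$, so interior blow-up does not affect them.

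Moreover $\mathfrak m\ge0$, by [LY, Theorem 1] and [WY, Theorem A]; see [AKY, Theorem 5.2] for (WY) with blow-up. As in [ST2] and [ALY], positivity is used only to dispose of the case $m_H(\partial E)\le0$.

**(C) The Shi–Tam extension** [ST1, Theorem 2.1 and Lemma 4.2]. Suppose that the sphere $\Sigma$ carries a metric of positive Gauss curvature and a function $\bar H>0$. Then $M_+=\Sigma\times[0,\infty)$ has a scalar-flat, asymptotically flat metric that induces the given metric and the mean curvature $\bar H$ on $\Sigma\times\{0\}$. All slices $\Sigma\times\{s\}$ have positive mean curvature, and
$$
8\pi\, m_{ADM}(M_+)\le\int_\Sigma(H_0-\bar H).
$$

**(D) The Huisken–Ilmanen inequality** [HI]. Let $(M,g)$ be a smooth, complete, simply connected, asymptotically flat 3-manifold without boundary. Let $F$ be a bounded open set with smooth connected boundary. Let $A_g(F)$ be the infimum of the perimeters of bounded sets containing $F$, and put
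$$
\mathcal M_g(F)=\sqrt{\frac{A_g(F)}{16\pi}}\Big(1-\frac1{16\pi}\int_{\partial F}H^2\Big).
$$
If $R_g\ge0$ on $M\setminus F$, then $m_{ADM}(g)\ge\mathcal M_g(F)$.

This form is read from [HI] as follows. The strictly minimizing hull $F'$ of $F$ has $C^{1,1}$ boundary of area $A_g(F)$, and $\int_{\partial F'}H^2\le\int_{\partial F}H^2$ (Theorem 1.3 and (1.15)). So $m_H(\partial F')\ge\mathcal M_g(F)$. The weak flow exists (Theorem 3.1), and its surfaces are connected (Lemma 4.2) and lie outside $F$. Their Hawking mass is therefore nondecreasing from $m_H(\partial F')$ (Formula 5.8), and its limit is at most $m_{ADM}$ (Lemma 7.4).

We use no lemma of [ALY], and we do not assume the comparison theorem of [ST2].

## 4. Proof of Theorem 2

The simplification is to discard $X$ and $k$ before gluing. After (A) and (B), only the function $q$ and the number $\Phi$ matter. The following lemma then handles both the negative scalar curvature of the Jang graph and the error from smoothing the corner.

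**Lemma 4.** *Let $(M,g)$ and $F$ be as in (D), without the sign condition on $R_g$. Assume that $R_g$ has compact support and $\int_{\partial F}H^2\le16\pi$. Let $S<\infty$ be the Sobolev constant of $N=M\setminus F$. Suppose $R_g\ge-2q$ on $N$, where $q\ge0$ is bounded with compact support and $S\|q\|_{3/2}<4$. Then*
$$
m_{ADM}(g)+\frac{\Lambda(S,q)}{8\pi}\ \ge\ \mathcal M_g(F).
$$

*Proof.* The quantity $\Lambda$ is continuous and increasing in the three norms of $q$. We may therefore replace $q$ by the continuous function $\max(-R_g/2,0)$ and approximate that from above. So assume $q$ is smooth.

Complete $C_c^\infty(N)$ in the norm $\|\nabla w\|_2$, with no condition on $\partial F$. By the Hölder and Sobolev inequalities, the bilinear form
$$
B(w,v)=\int_N\big(4\langle\nabla w,\nabla v\rangle-qwv\big)
$$
is bounded and satisfies $B(w,w)\ge(4-S\|q\|_{3/2})\|\nabla w\|_2^2$. By Lax–Milgram there is $w$ with $B(w,v)=\int_Nqv$ for all $v$. The function $u=1+w$ is smooth up to $\partial F$ and solves
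$$
-4\Delta u=qu\ \text{ on }N,\qquad \partial_\nu u=0\ \text{ on }\partial F .
$$

Taking $v=\max(-w,0)$ gives $-B(v,v)=\int qv\ge0$. Hence $v=0$, that is, $u\ge1$. Taking $v=w$ gives
$$
(4-S\|q\|_{3/2})\,\|w\|_6^2\le S\,\|q\|_{6/5}\|w\|_6 ,
$$
and therefore
$$
\int_Nqu\le\|q\|_1+\|q\|_{6/5}\|w\|_6\le\Lambda(S,q). \tag{5}
$$

Extend $u$ to a smooth positive function on $M$, and set $\hat g=u^4g$. On $N$,
$$
R_{\hat g}=u^{-5}(R_gu-8\Delta u)=u^{-4}(R_g+2q)\ge0 .
$$
Near infinity $w$ is harmonic and lies in $L^6$, so it has the standard decay $w=O_2(|x|^{-1})$ (see [SY1, §3] and [Ba]). Thus $\hat g$ is asymptotically flat, and
$$
m_{ADM}(\hat g)=m_{ADM}(g)-\frac1{2\pi}\lim_{\rho\to\infty}\int_{|x|=\rho}\partial_\nu u=m_{ADM}(g)+\frac1{8\pi}\int_Nqu. \tag{6}
$$

On $\partial F$ we have $d\hat A=u^4dA$ and, by the Neumann condition, $\hat H=u^{-2}H$. So $\int_{\partial F}H^2$ is unchanged. Also $A_{\hat g}(F)\ge A_g(F)$, because $u\ge1$ on $N$. Hence $\mathcal M_{\hat g}(F)\ge\mathcal M_g(F)$. Apply (D) to $\hat g$ and use (5) and (6). ∎

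*Proof of Theorem 2.* Since $\mathfrak m\ge0$, it suffices to prove (3). So assume $m_H(\partial E)>0$. By (B) and (C), $\mathfrak m\ge m_{ADM}(M_+)+\Phi/8\pi$. It remains to show that
$$
m_{ADM}(M_+)+\frac{\Lambda(S,q)}{8\pi}\ge m_H(\partial E). \tag{7}
$$

**Step 1: the glued manifold.** Since $\partial E$ is compact, each cylindrical end eventually lies in $E$ or in its complement. On such an end, take a function equal to $1$ on a segment of length $L$ and falling linearly to $0$ on the two adjacent segments of length $L$. It has $\|w\|_6^2\ge cL^{1/3}$ and $\|\nabla w\|_2^2\le C/L$. As $S<\infty$, every end lies in $E$, so $D=\bar\Omega\setminus E$ is compact. Testing the Sobolev inequality with constants shows that $N$ has no compact component, so $N$ is connected.

Regard $D$ as a subset of $\Omega$, and let $E_*=\Omega\setminus D$. This open set has boundary $\partial E$ and agrees with $E$ near $\partial E$. Each of its components therefore meets the connected set $E$, so $E_*$ is connected.

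Extend $\bar g$ from a neighbourhood of $D$ to any smooth metric on $\Omega$, and attach $M_+$. We obtain a simply connected manifold $M=\Omega\cup_\Sigma M_+$ with a piecewise smooth metric $\tilde g$, and $M\setminus E_*=N$. Since $H_1(M)=0$ and both $E_*$ and $N$ are connected, the Mayer–Vietoris sequence shows that $\partial E$ is connected.

**Step 2: $E_*$ is minimizing in $M$.** This argument is from [ST2]. Let $\Omega_\varepsilon$ be $\Omega$ with a collar of width $\varepsilon$ removed. For small $\varepsilon$, it contains the closure of $E_*$, and $M\setminus\Omega_\varepsilon$ is foliated by surfaces of positive mean curvature. Their unit normal field is continuous and piecewise smooth, with positive divergence.

Let $G\supset E_*$ be a bounded set of finite perimeter. For almost every small $\varepsilon$, the divergence theorem for this field on $G\setminus\Omega_\varepsilon$ gives $|G\cap\partial\Omega_\varepsilon|\le|\partial G\setminus\Omega_\varepsilon|$. Since $E$ is a minimizing hull,
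$$
|\partial G|\ \ge\ |\partial(G\cap\Omega_\varepsilon)|\ \ge\ |\partial E|. \tag{8}
$$

**Step 3: smoothing the metric.** Use Fermi coordinates on both sides of $\Sigma$ to define the smooth structure of $M$. Then $\tilde g=dt^2+\gamma_\pm(t)$ for $\pm t\ge0$. Extend $\gamma_-$ smoothly to small $t>0$, and put $T=\gamma_+-\gamma_-$. Fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Define a smooth metric by
$$
g_\delta=dt^2+\gamma,\qquad\gamma=\gamma_-+\chi(t/\delta)\,T\qquad\text{on }L_\delta=\{0\le t\le\delta\},
$$
and by $g_\delta=\tilde g$ elsewhere.

The induced metrics and the mean curvatures agree at $t=0$. With primes denoting $t$-derivatives, this gives
$$
T=O(t),\qquad \operatorname{tr}_\gamma T'=O(t),\qquad\operatorname{tr}_\gamma T=O(t^2).
$$
So $\gamma'$ and the Gauss curvature $K_\gamma$ are bounded independently of $\delta$, and so is
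$$
\operatorname{tr}_\gamma\gamma''=\delta^{-2}\chi''(t/\delta)\operatorname{tr}_\gamma T+2\delta^{-1}\chi'(t/\delta)\operatorname{tr}_\gamma T'+O(1).
$$
The formula
$$
R_{g_\delta}=2K_\gamma-\operatorname{tr}_\gamma\gamma''+\tfrac34|\gamma'|^2-\tfrac14(\operatorname{tr}_\gamma\gamma')^2
$$
shows that $R_{g_\delta}$ is uniformly bounded on $L_\delta$. Together with (A), this gives $R_{g_\delta}\ge-2q_\delta$ on $N$, where $q_\delta=q+C\,\mathbf 1_{L_\delta}$.

As $\delta\to0$, we have $g_\delta\to\tilde g$ uniformly and $q_\delta\to q$ in $L^p$ for $1\le p<\infty$. Also $m_{ADM}(g_\delta)=m_{ADM}(M_+)$.

**Step 4: smoothing the surface and passing to the limit.** Using a smooth transverse vector field, write $\partial E$ as the graph of a $C^{1,1}$ function over a nearby smooth surface. Mollify this function and add a small constant. This gives open sets $F_\delta\supset E_*$ with smooth connected boundaries that converge to $\partial E$, as graphs, in $C^1$ and in $W^{2,2}$. Hence
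$$
\int_{\partial F_\delta}H^2\to\int_{\partial E}H^2<16\pi .
$$
By (8), $A_{g_\delta}(F_\delta)\ge(1-o(1))|\partial E|$. Therefore $\liminf_{\delta\to0}\mathcal M_{g_\delta}(F_\delta)\ge m_H(\partial E)$.

The $C^1$ convergence of the graphs and the uniform convergence of the metrics make $(M\setminus F_\delta,g_\delta)$ bi-Lipschitz to $(N,\tilde g)$, with constants tending to $1$. So its Sobolev constant $S_\delta$ tends to $S$. With norms taken on $(M\setminus F_\delta,g_\delta)$, it follows that $S_\delta\|q_\delta\|_{3/2}<4$ for small $\delta$, and that $\Lambda(S_\delta,q_\delta)\to\Lambda(S,q)$.

Apply Lemma 4 to $(M,g_\delta)$ and $F_\delta$, and let $\delta\to0$. This proves (7). ∎

## 5. The hypothesis of Theorem 2 can be satisfied

Let $\Omega$ be the unit ball with Euclidean metric $g_0$, and put
$$
p=x_1^2-x_2^2,\qquad\varphi=(|x|^2-1)\,p,\qquad P_0=dx_1^2-dx_2^2,\qquad k_0=D^2\varphi-P_0 .
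$$
Choose a smooth $v$ with $-8\Delta v=1+|k_0|^2-(\operatorname{tr}k_0)^2$. For small $\varepsilon>0$ set
$$
g=(1+\varepsilon^2v)^4g_0,\qquad f=\varepsilon\varphi,\qquad k=h-\varepsilon P,
$$
where $P$ is the $\bar g$-trace-free part of $P_0$. Then $f$ solves Jang's equation with $\tau=0$.

We have $k=\varepsilon k_0+O(\varepsilon^3)$, and $k_0-(\operatorname{tr}k_0)g_0$ is divergence-free. Hence $J=O(\varepsilon^3)$, while $16\pi\mu=\varepsilon^2+O(\varepsilon^4)$. So the dominant energy condition holds for small $\varepsilon$. The conditions on $\Sigma$ hold because the data are nearly Euclidean.

Next, $X=\varepsilon^2P_0(D\varphi,\cdot)+O(\varepsilon^4)$. On $\Sigma$, this and (A) give
$$
X(\bar\nu)=2\varepsilon^2p^2+O(\varepsilon^4),\qquad \bar R=\varepsilon^2\big(3-16(x_1^2+x_2^2)\big)+O(\varepsilon^4).
$$
Fix a small $\varepsilon$. Then $\Phi>0$, and $\bar R<0$ near the equator of $\Sigma$.

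For $\rho$ near $1$, the ball $E=\{|x|<\rho\}$ is a minimizing hull, because the coordinate spheres outside it are mean convex. As $\rho\to1$, the constant $S$ stays bounded and the three norms of $q$ tend to $0$. So $S\|q\|_{3/2}<4$ and $\Lambda(S,q)<\Phi$ for $\rho$ close to $1$. Theorem 2 applies to these hulls, although the Shi–Tam comparison does not apply to $\bar g$.

## 6. Comparison with the original argument

**Steps removed.** The proof of Theorem 1 needs no extension, gluing, conformal change or flow. The proof of Theorem 2 keeps the outline of [ST2] and [ALY], but dispenses with:

* the smoothing of $X$ and $h-k$ in [ALY, Lemma 3.1], and the constructions of [AKY] and [M] on which it rests;
* the estimates in fractional powers of $\delta$, and the presence of $\delta$ in the hypothesis;
* the upper bound for the conformal factor, and its eigenfunction expansion on cylindrical ends.

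**Credit.** The conformal method of Lemma 4 is due to Schoen and Yau [SY1], and the equation with its Neumann condition is essentially that of [ALY]. Related mass estimates allowing negative scalar curvature appear in [ST3]. That matching mean curvatures permit a smoothing with bounded scalar curvature is Miao's observation [M]; Step 3 proves it by a cutoff.

**Constants.** The potential in [ALY, (3.15)] contains $2(\operatorname{div}X)_+$, but the factor $2$ is dropped in their estimate (3.17). If it is restored and $\delta\to0$, their conditions become
$$
Sd_2\le\tfrac13,\qquad d_1+\tfrac{\sqrt3}4Sd_3^2\le\Phi .
$$
With the norms in (1) taken outside $E$, these imply the hypothesis of Theorem 2, since they give $\Lambda\le d_1+\frac3{11}Sd_3^2\le\Phi$. I do not claim Theorem 2 with the uncorrected coefficient $\sqrt3/8$. Theorem 1 was proved with the constants as printed.

**Mass and energy.** The Jang graph depends on $\tau$. The Wang–Yau inequality invoked in [ALY, (3.29)] bounds the energy of that particular $\tau$, which is why Theorem 2 is stated for $E_{WY}(\Sigma,\tau)$. It yields $m_{WY}(\Sigma)\ge m_H(\partial E)$ when $\tau$ attains the infimum and $\Lambda\le\Phi$. By (3), the same conclusion holds for any admissible $\tau$ with
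$$
\Lambda+8\pi\big(E_{WY}(\Sigma,\tau)-m_{WY}(\Sigma)\big)\le\Phi .
$$
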